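\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\newtheorem*{convention}{Convention}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\NF}{\mathcal N\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Local stabilities of transversely $p$-K\"ahler structures]{On local stabilities of transversely $p$-K\"ahler structures: a de Rham approach}
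\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S. Rao--R. Zhang that transversely $p$-K\"ahler structures with the $(p,p+1)$-th mild $\p\bp$-property survive small deformations of fixed differentiable type. The deformed form is obtained by inverting one second order operator, built from the basic de Rham complex and two pointwise projections. No Kuranishi family, power series or Bott--Chern Laplacian is needed. The proof works under a weaker hypothesis which, unlike the mild property, is deformation open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kodaira--Spencer \cite{KS60} proved that small deformations of a compact K\"ahler manifold are K\"ahler. The analogue for $p$-K\"ahler manifolds is false, by L. Alessandrini--G. Bassanelli \cite{AB90}, but S. Rao--X. Wan--Q. Zhao \cite{RWZ19} showed that it holds under a mild $\p\bp$-property of the central fiber. For foliations, A. El Kacimi Alaoui--B. Gmira \cite{EKAG97} treated the homologically orientable transversely K\"ahler case. Rao--Zhang then obtained the following theorem, whose terms are recalled in Section \ref{sec:prelim}.

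\begin{bigthm}[{\cite[Main Result]{RZ22}}]\label{thmA}
Let $(M,\F)$ be a compact foliated manifold of complex codimension $r$, and let $\{\F_t\}_{t\in U}$ be a smooth family of transversely Hermitian structures of fixed differentiable type, where $U$ is an open neighborhood of $0$ in $\mathbb R^\ell$ and $\F_0=\F$. Let $1\le p\le r-1$. If $\F_0$ is transversely $p$-K\"ahler and has the $(p,p+1)$-th mild $\p\bp$-property, then $\F_t$ is transversely $p$-K\"ahler for all small $t$.
\end{bigthm}

The proof in \cite{RZ22}, modelled on \cite{RWZ19}, first passes to the Kuranishi family. There it turns closedness into a system of obstruction equations in the Beltrami differential, solves the system order by order with the basic Bott--Chern Green operator, and proves convergence and regularity of the series. Our purpose is to replace all of this by the fact that invertibility is an open condition.

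Write $A^k$ for the complex basic $k$-forms and $A^{p,q}_t$ for those of type $(p,q)$ for $\F_t$. We say that $\F_t$ satisfies $\E^{p,q}$ if
\begin{equation}\label{eq:E}
\big(A_t^{p+1,q}\oplus A_t^{p,q+1}\big)\cap dA^{p+q}=dA_t^{p,q}.
\end{equation}
A comparison of types (Lemma \ref{lem:alg}) shows that the $(p,p+1)$-th mild $\p\bp$-property implies $\E^{p,p}$. Since positivity is an open condition, Theorem \ref{thmA} reduces to:

\begin{bigthm}\label{thmB}
Let $\{\F_t\}_{t\in U}$ be a smooth family of transversely Hermitian structures of fixed differentiable type on a compact manifold, and suppose that $\F_0$ satisfies $\E^{p,q}$. Then, after shrinking $U$,
\begin{enumerate}[$(1)$]
\item every $\F_t$ satisfies $\E^{p,q}$;
\item every $d$-closed $\Omega_0\in A_0^{p,q}$ extends to a smooth family of $d$-closed forms $\Omega_t\in A_t^{p,q}$.
\end{enumerate}
\end{bigthm}

Here is the strategy. We keep one metric for all $t$. Let $\pi_t$ be the pointwise orthogonal projection onto $A^{p,q}_t$, and $\delta$ the basic adjoint of $d$. We write down a non-negative operator $R_t$ whose kernel is the left side of \eqref{eq:E}, and put $L_t=d\pi_t\delta+R_t$. Condition $\E^{p,q}$ makes $L_0$ injective, and the same comparison of types, applied to symbols, makes $L_t$ transversely elliptic. So $L_t$ is invertible for small $t$, and the extension is
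\begin{equation}\label{eq:formula}
\Omega_t=\pi_t\Omega_0-\pi_t\,\delta\,L_t^{-1}\,d\,\pi_t\Omega_0 .
\end{equation}
The only result quoted from foliation theory is the basic de Rham Hodge theorem. The remaining analysis consists of interior elliptic estimates and the stability of the index.

Several ingredients have predecessors. Under the $(p,q+1)$-th and $(q,p+1)$-th mild properties, Theorem \ref{thmB} (2) is due to \cite{RWZ19} for manifolds and to \cite{RZ22} for foliations. Lemma \ref{lem:alg} is a relative of \cite[Observation 2.11]{RWZ21}. Inverting an operator instead of summing a series is the method of K. Liu--S. Zhu \cite{LZ18} and of D. Wei--S. Zhu (see \cite[Section 3]{RZ22}), recently applied to K\"ahler stability by Liu--Y. Shen \cite{LS26}. Their formula produces closed forms in a step of the Hodge filtration, whereas \eqref{eq:formula} has pure type from the start. Finally, $L_t$ is modelled on a Laplacian of Schweitzer's complex \cite{Sc07}. Lemma \ref{lem:symbol} reproves, in one degree, the ellipticity of that complex, for which see J. Stelzig \cite{St22}.

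\begin{convention}
The manifold $M$ is compact, connected and without boundary. Forms are smooth and complex valued unless stated otherwise.
\end{convention}

\section{Variations of $\p\bp$-property and basic Hodge theory}\label{sec:prelim}

\subsection{Transverse structures and their deformations}\label{sub:setup}
Let $\NF=TM/T\F$. Coordinates $(x,y)$ are \emph{adapted} if the leaves are locally given by $y=\text{const}$. A form or tensor on $\NF$ is \emph{basic} if its coefficients in adapted coordinates depend only on $y$. A differential operator on basic forms is \emph{basic} if it is locally a differential operator in $y$ with coefficients depending only on $y$.

A \emph{transversely Hermitian structure} consists of a basic complex structure $J$ on $\NF$, integrable on the local leaf spaces, and a basic Hermitian metric. A real basic $(p,p)$-form $\Omega$ is \emph{transverse positive} if
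\[
\Omega\w\sqrt{-1}\tau_1\w\bar\tau_1\w\cdots\w\sqrt{-1}\tau_{r-p}\w\bar\tau_{r-p}>0
\]
at every point, for all independent conormal $(1,0)$-covectors $\tau_j$. The inequality says that $\Omega$ is a positive volume form on $\bigcap_j\ker\tau_j$. So $\Omega$ is transverse positive exactly when it is positive on every complex $p$-plane in $\NF$. The structure is \emph{transversely $p$-K\"ahler} if it carries a $d$-closed transverse positive $(p,p)$-form.

The family $\{\F_t\}$ has \emph{fixed differentiable type} if there is a smooth family of diffeomorphisms $h_t$ of $M$ with $h_t^*\F_t=\F$ as smooth foliations. Replacing $h_t$ by $h_t\circ h_0^{-1}$ and pulling back, we may and do assume that the smooth foliation is $\F$ for all $t$. Then the complex $(A^\bullet,d)$ is fixed, and only the complex structure $J_t$ on $\NF$ varies, smoothly in $t$. Its integrability gives
\begin{equation}\label{eq:int}
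dA_t^{p,q}\subset A_t^{p+1,q}\oplus A_t^{p,q+1}.
\end{equation}

\subsection{Mild $\p\bp$-property for double complexes}
Let $(K^{\bullet,\bullet},\p,\bp)$ be a double complex, and put $d=\p+\bp$. Assume that $K$ has a conjugation exchanging $K^{a,b}$ with $K^{b,a}$ and $\p$ with $\bp$.

\begin{definition}[\cite{RWZ19,RZ22}]
We say that $K$ has the \emph{$(a,b)$-th mild $\p\bp$-property} if $\p c\in\p\bp K^{a-1,b-1}$ for every $c\in K^{a-1,b}$ with $\p\bp c=0$. For $\F_t$, one takes $K=A_t^{\bullet,\bullet}$.
\end{definition}

\begin{lemma}\label{lem:alg}
Suppose that $K$ has the $(p,q+1)$-th and $(q,p+1)$-th mild $\p\bp$-properties. Then every $d$-exact $\beta\in K^{p+1,q}\oplus K^{p,q+1}$ lies in $dK^{p,q}$.
\end{lemma}

\begin{proof}
Write $\beta=d\gamma$, so that
\[
\beta^{p,q+1}=\bp\gamma^{p,q}+\p\gamma^{p-1,q+1},\qquad
\beta^{p+1,q}=\p\gamma^{p,q}+\bp\gamma^{p+1,q-1}.
\]
By type, $d\beta=0$ gives $\bp\beta^{p,q+1}=0$ and $\p\beta^{p+1,q}=0$. Hence $\gamma^{p-1,q+1}$ and $\gamma^{p+1,q-1}$ are $\p\bp$-closed. The first mild property and the conjugate of the second yield $\theta\in K^{p-1,q}$ and $\theta'\in K^{p,q-1}$ with
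\[
\p\gamma^{p-1,q+1}=\bp\p\theta,\qquad \bp\gamma^{p+1,q-1}=\p\bp\theta'.
\]
Then $\beta=d(\gamma^{p,q}+\p\theta+\bp\theta')$.
\end{proof}

We use this lemma twice: for basic forms, and for symbols.

\begin{lemma}\label{lem:symbol}
Let $\Lambda^{\bullet,\bullet}$ be the algebra of forms on a complex vector space, and $\xi\ne0$ a real covector. If $a\in\Lambda^{p+1,q}\oplus\Lambda^{p,q+1}$ and $\xi\w a=0$, then $a=\xi\w b$ for some $b\in\Lambda^{p,q}$.
\end{lemma}

\begin{proof}
Write $\xi=\eta+\bar\eta$ with $\eta\in\Lambda^{1,0}$, and make $\Lambda$ a double complex by $\p=\eta\,\w$ and $\bp=\bar\eta\,\w$. Complete $\eta$ to a basis of $\Lambda^{1,0}$. If $\eta\w\bar\eta\w c=0$, then each monomial of $c$ contains $\eta$ or $\bar\eta$, so $\eta\w c$ is divisible by $\eta\w\bar\eta$. Thus all the mild properties hold. Also $a=\xi\w\iota_va$ for any vector $v$ with $\xi(v)=1$, so $a$ is exact. Apply Lemma \ref{lem:alg}.
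\end{proof}

\subsection{Hodge theory for basic forms}
Let $g$ be the transverse metric of $\F_0$. Extend it to a bundle-like metric on $M$, by choosing a complement of $T\F$ and a metric on $T\F$. Let $(\cdot,\cdot)$ be the resulting pointwise Hermitian product on forms and $\la\cdot,\cdot\ra$ its integral over $M$.

\begin{theorem}[{\cite{EKAH86,AL92,PR96}; see also \cite[Section 1]{HR13}}]\label{thm:hodge}
The operator $d$ on basic forms has a formal adjoint $\delta:A^{k+1}\to A^k$. It is the sum of the codifferential of $g$ on the local leaf spaces and the contraction with a smooth basic $1$-form. The kernel $\mathcal H^k$ of $\Delta=d\delta+\delta d$ on $A^k$ is finite dimensional, and there are orthogonal decompositions
\[
A^k=\mathcal H^k\oplus dA^{k-1}\oplus\delta A^{k+1}=\mathcal H^k\oplus\Delta A^k .
\]
\end{theorem}

Homological orientability is not required here. The foliation is transversely oriented by $J_0$. If $M$ is not orientable, one applies the theorem on the orientation cover and takes invariant forms.

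Let $H$ be the orthogonal projection onto $\mathcal H^k$. Then $\Delta+H$ is bijective on $A^k$, and
\begin{equation}\label{eq:exact}
\alpha\in dA^{k-1}\iff d\alpha=0\ \text{ and }\ H\alpha=0 .
\end{equation}

Call an operator on $A^m$ \emph{admissible} if it has the form $D+H$, where $D$ is a second order basic differential operator whose principal symbol is positive definite at every real conormal covector $\xi\neq0$. Signs are chosen so that $\Delta$ has symbol $|\xi|^2$. The next lemma is standard elliptic theory.

\begin{lemma}\label{lem:inv}
Let $L_t=D_t+H$ be admissible operators on $A^m$, with coefficients smooth in $(y,t)$. If $L_0$ is injective, then $L_t$ is bijective for all $t$ in a neighborhood of $0$. On that neighborhood, $L_t^{-1}$ takes smooth families of forms to smooth families.
\end{lemma}

\begin{proof}
For $k\ge0$, let $W^k$ be the closure of $A^m$ in the $k$-th Sobolev space of forms on $M$. In an adapted chart, its elements are forms in $y$ alone, and an admissible $L$ is an elliptic system in $y$ up to the smoothing operator $H$. Interior estimates and interior regularity, on finitely many charts, therefore give
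\[
\|u\|_{k+2}\le C_k\big(\|Lu\|_k+\|u\|_k\big)\quad\text{for }u\in W^{k+2},
\]
and show that $u\in A^m$ whenever $u\in W^2$ and $Lu\in A^m$. By Rellich's lemma, $L:W^{k+2}\to W^k$ has closed range and finite dimensional kernel, and this kernel lies in $A^m$.

The segment from $\Delta+H$ to $L$ consists of admissible operators, so the index is constant along it \cite[Chapter IV, Theorem 5.17]{Ka76}. The operator $\Delta+H$ has index zero, because it is injective and its closed range contains $A^m$. Hence an admissible operator that is injective on $A^m$ is an isomorphism $W^{k+2}\to W^k$ for every $k$, and is bijective on $A^m$.

In particular $L_0:W^2\to W^0$ is invertible, and so is $L_t$ for $t$ in a neighborhood of $0$. These $L_t$ are injective on $A^m$, so the previous paragraph applies to them. Inversion of bounded operators is smooth, so $L_t^{-1}:W^k\to W^{k+2}$ is smooth in $t$ on this same neighborhood for every $k$. Sobolev embedding gives the last assertion.
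\end{proof}

\section{Extension of closed basic forms: de Rham approach}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $m=p+q+1$ and $V_t=A_t^{p+1,q}\oplus A_t^{p,q+1}\subset A^m$. We proceed in four steps.

\begin{step}
\textbf{The operator $L_t$.}
\end{step}
Using the fixed metric $g$, let $\pi_t$ be the pointwise orthogonal projection of $A^{m-1}$ onto $A_t^{p,q}$. Let $\nu_t$ be the pointwise orthogonal projection on $A^m$ with kernel $V_t$. Since $g$ and $J_t$ are basic, both are self-adjoint basic operators of order zero, smooth in $t$. On $A^m$, define
\[
R_t=\delta d+H+\nu_t(1+\Delta)\nu_t,\qquad L_t=d\pi_t\delta+R_t .
\]
The operator $R_t$ is symmetric, and
\[
\la R_t\alpha,\alpha\ra=\|d\alpha\|^2+\|H\alpha\|^2+\|\nu_t\alpha\|^2+\|d\nu_t\alpha\|^2+\|\delta\nu_t\alpha\|^2 .
\]
By \eqref{eq:exact}, it follows that
\begin{equation}\label{eq:kerR}
\la R_t\alpha,\alpha\ra=0\iff\alpha\in V_t\cap dA^{m-1}\iff R_t\alpha=0 .
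\end{equation}

\begin{step}
\textbf{$L_t$ is admissible.}
\end{step}
At a real conormal covector $\xi\ne0$, the symbol $\sigma$ of $L_t-H$ satisfies
\[
(\sigma a,a)=|\pi_t\iota_\xi a|^2+|\xi\w a|^2+|\xi|^2|\nu_ta|^2,
\]
where $\iota_\xi$ is the adjoint of $\xi\,\w$. Suppose that this vanishes. Then $\nu_ta=0$ and $\xi\w a=0$, so Lemma \ref{lem:symbol} gives $a=\xi\w b$ with $b=\pi_tb$. Therefore $|a|^2=(b,\pi_t\iota_\xi a)=0$.

\begin{step}
\textbf{$L_t$ is invertible for small $t$.}
\end{step}
If $L_0\alpha=0$, then $\|\pi_0\delta\alpha\|^2+\la R_0\alpha,\alpha\ra=0$, and both terms vanish. By \eqref{eq:kerR} and $\E^{p,q}$, we have $\alpha=du$ with $u=\pi_0u$. Therefore $\|\alpha\|^2=\la u,\pi_0\delta\alpha\ra=0$. So $L_0$ is injective, and Lemma \ref{lem:inv} applies. Shrink $U$ accordingly.

\begin{step}
\textbf{Solving the $d$-equation in type $(p,q)$.}
\end{step}
We claim that
\begin{equation}\label{eq:solve}
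d\big(\pi_t\delta L_t^{-1}\beta\big)=\beta\qquad\text{for all }\beta\in V_t\cap dA^{m-1}.
\end{equation}
Put $\alpha=L_t^{-1}\beta$ and $e=\beta-d\pi_t\delta\alpha=R_t\alpha$. The form $e$ is exact, and it lies in $V_t$ by \eqref{eq:int}. Thus $R_te=0$ by \eqref{eq:kerR}, and
\[
\|e\|^2=\la R_t\alpha,e\ra=\la\alpha,R_te\ra=0 .
\]
This proves \eqref{eq:solve}, and with it assertion (1).

For (2), apply \eqref{eq:solve} to $\beta=d\pi_t\Omega_0$, which lies in $V_t$ by \eqref{eq:int}. It shows that the form $\Omega_t\in A_t^{p,q}$ defined by \eqref{eq:formula} is $d$-closed. This form is smooth in $t$ by Lemma \ref{lem:inv}. At $t=0$ it is the given form, since $\pi_0\Omega_0=\Omega_0$ and $d\Omega_0=0$.
\end{proof}

\begin{remark}
Every $d$-closed $z\in A_t^{p,q}$ is orthogonal to $(1-\pi_t)\Omega_0$ and to the image of $\pi_t\delta$, hence to $\Omega_0-\Omega_t$. So $\Omega_t$ is simply the closed basic $(p,q)$-form of $\F_t$ nearest to $\Omega_0$ in $L^2$.
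\end{remark}

\section{Local stabilities of transversely $p$-K\"ahler foliations}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Omega_0$ be a transversely $p$-K\"ahler form for $\F_0$. By Lemma \ref{lem:alg} with $q=p$, the structure $\F_0$ satisfies $\E^{p,p}$. Theorem \ref{thmB} then extends $\Omega_0$ to a smooth family of $d$-closed forms $\Omega_t\in A_t^{p,p}$. Taking real parts, we may assume that they are real.

Let $G$ be the space of triples $(t,w,P)$, where $w\in M$ and $P$ is a $J_t$-complex $p$-plane in $\NF_w$. It is a bundle over $U\times M$ with compact fiber, so $G\to U$ is proper. Evaluate $\Omega_t$ on a $g$-orthonormal real basis of $P$ that is positively oriented for $J_t$. This defines a continuous function on $G$. It is positive over $t=0$, and hence, by properness, over a neighborhood of $0$. For such $t$ the form $\Omega_t$ is transverse positive, so $\F_t$ is transversely $p$-K\"ahler.
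\end{proof}

\begin{remark}
We close with three comments on the hypothesis.
\begin{enumerate}[(a)]
\item The proof uses only $\E^{p,p}$. This condition is deformation open by Theorem \ref{thmB} (1), while the mild property is not, even for complex manifolds \cite[Section 3.1]{RWZ19}. So $\E^{p,p}$ is strictly weaker in general. On a compact complex manifold $X$, condition $\E^{1,1}$ amounts to the surjectivity of $H^2(X,\mathbb R)\to H^2(X,\mathcal O_X)$, which is J. Bingener's criterion for K\"ahler stability \cite{Bi83}.

\item A homologically orientable transversely K\"ahler foliation has the full $\p\bp$-property \cite[Theorem 7.1]{Ra17}. So the case $p=1$ recovers the stability theorems of \cite{KS60,EKAG97}.

\item In \cite{RZ22}, a further corollary for arbitrary transversely K\"ahler foliations is derived from the separate assertion that they all have the $\p\bp$-property. We do not use that assertion or claim that corollary. In fact the assertion fails for Carri\`ere's flow \cite{Ca84}; compare \cite[Section 7]{JR19}. This flow has complex codimension one, and its transverse K\"ahler form $\omega$ is $d$-exact in the basic complex. The $\p\bp$-property would give $\omega=\sqrt{-1}\p\bp f$ with $f$ real and basic, which is impossible at a maximum of $f$. Theorem \ref{thmA} is unaffected.
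\end{enumerate}
\end{remark}

\end{document}
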